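\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{corollaryB*}{Corollary B}
\newtheorem*{theoremC*}{Theorem C}
\newtheorem*{corollaryD*}{Corollary D}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\HH{\mathbb{H}}
\def\NN{\mathbb{N}}
\def\FF{\mathbf{F}}
\def\OO{\mathcal{O}}
\def\MM{\mathcal{M}}
\def\DD{\mathcal{D}}
\def\II{\mathcal{I}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\PGL{\mathrm{PGL}}
\def\mult{\mathrm{mult}}
\def\Sing{\mathrm{Sing}}

\title{On birational rigidity of projective spaces with Heisenberg symmetry}
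\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Unless another field is specified, we work over $\CC$.}

\begin{document}

\begin{abstract}
We prove that $\PP^6$ is birationally superrigid with respect to the normalizer $\FF_7^2\rtimes\SL_2(\FF_7)$ of the Heisenberg group. This was the only dimension $n\leqslant 7$ in which no birationally rigid action of a finite group on $\PP^n$ was known. For primes $p\geqslant 127$ with $p\equiv 3\bmod 4$, we prove that no proper subgroup of $\FF_p^2\rtimes\SL_2(\FF_p)$ containing $\FF_p^2$ makes $\PP^{p-1}$ birationally superrigid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{section:intro}

\subsection{Birational rigidity}
Let $G$ be a finite subgroup of $\PGL_{n+1}(\CC)$. One calls $\PP^n$ \emph{$G$-birationally rigid} if every $G$-Mori fiber space $G$-birational to it is $G$-isomorphic to it. One calls it \emph{$G$-birationally superrigid} if every $G$-birational map from $\PP^n$ to a $G$-Mori fiber space is an isomorphism, see \cite[Definition~3.1.1]{CS16}. In the second case $G$ has the same normalizer in the Cremona group as in $\PGL_{n+1}(\CC)$. Cheltsov, Mangolte and Shramov asked the following.

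\begin{question}[{\cite{CMS}}]
\label{question:main}
Which finite groups make $\PP^n$ birationally rigid?
\end{question}

The answer is known for $n=2$ and $n=3$, see \cite{Sakovics,CS19}. In higher dimensions, the paper \cite{CMS} shows that $G$ has to be primitive, and gives superrigid examples for $n=4$, $5$ and $7$. All three come from complex reflection groups.

For $n=6$ the candidates are of another kind. Let $p\geqslant 5$ be a prime, let $\zeta$ be a primitive $p$-th root of unity, and index the coordinates on $\PP^{p-1}$ by $\FF_p$. The transformations
$$
\sigma\colon x_i\mapsto x_{i+1},\qquad \tau\colon x_i\mapsto\zeta^ix_i
$$
generate the projective Heisenberg group $\HH_p\simeq\FF_p^2$. Its normalizer in $\PGL_p(\CC)$ is $\NN_p\simeq\HH_p\rtimes\SL_2(\FF_p)$.

\begin{theorem}[{\cite[\S7]{CMS}}]
\label{theorem:CMS}
If $\PP^6$ is $G$-birationally rigid, then $\HH_7\subset G\subset\NN_7$ after a conjugation.
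\end{theorem}

Whether any of these groups makes $\PP^6$ rigid was left open in \cite{CMS}. Our main result settles this.

\begin{theoremA*}
The projective space $\PP^6$ is $\NN_7$-birationally superrigid.
\end{theoremA*}

Since $\HH_7$ is a characteristic subgroup of $\NN_7$, Theorem~A and the results quoted above give

\begin{corollaryB*}
The group $\NN_7$ is its own normalizer in $\mathrm{Bir}(\PP^6)$. For every $n\leqslant 7$ there is a finite group $G$ such that $\PP^n$ is $G$-birationally superrigid.
\end{corollaryB*}

In dimensions $5$ and $7$, the proofs in \cite{CMS} bound the degrees of invariant subvarieties, using that $\PP^n/G$ is a weighted projective space. This is not available for $\NN_7$. Instead, we show that a maximal singularity forces an invariant space of septic forms, of dimension $1$ modulo $7$, to vanish on its center (Proposition~\ref{proposition:non-vanishing}). In the main cases this space contains one particular septic. The centers of codimension $2$ are then excluded by a congruence for the degrees of Weil divisors on that septic.

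In the opposite direction, we have a result for all $p$. Let $U_p$ be one of the two Galois conjugate irreducible representations of $\SL_2(\FF_p)$ of dimension $\frac{p-1}{2}$.

\begin{theoremC*}
Let $p\geqslant 5$ be a prime, and let $G=\HH_p\rtimes\Gamma$ for a subgroup $\Gamma\subset\SL_2(\FF_p)$. If $\Gamma$ has an eigenvector in $U_p$, then $\PP^{p-1}$ is not $G$-birationally superrigid.
\end{theoremC*}

\begin{corollaryD*}
Let $p\equiv 3\bmod 4$, and let $\HH_p\subset G\subset\NN_p$. If $p\geqslant 127$ and $\PP^{p-1}$ is $G$-birationally superrigid, then $G=\NN_p$. Up to conjugation, at most five finite subgroups of $\PGL_7(\CC)$ make $\PP^6$ birationally superrigid.
\end{corollaryD*}

\begin{remark}
These results fall short of a complete answer to Question~\ref{question:main} for groups with Heisenberg symmetry. We cannot decide whether $\PP^{p-1}$ is $\NN_p$-birationally rigid for any $p\geqslant 11$. For $p=7$, superrigidity remains open for the four classes in which $\Gamma/\{\pm1\}$ is $\mathfrak{A}_4$ or $\mathfrak{S}_4$.
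\end{remark}

\begin{remark}
Several ingredients have earlier sources. Lemma~\ref{lemma:Euler} is a simple instance of congruences studied in \cite{ELW,Haution}. Nadel vanishing is combined with divisibility properties of Heisenberg representations in \cite{CS11a}. The existence of an $\NN_7$-invariant septic is known from the geometry of $(1,7)$-polarized abelian surfaces, see \cite{MR,CS11b}. The map used in Theorem~C is an analogue of Tregub's birational equivalence of Severi--Brauer varieties \cite{Tregub}. For $p=7$ the skew-symmetric matrices behind it occur in \cite{MS,GP}.
\end{remark}

\medskip
\noindent
\textbf{Plan of the paper.}
Section~\ref{section:preliminaries} contains the non-vanishing result and a lemma on log canonical centers. In Section~\ref{section:Heisenberg}, we prove Theorem~C and Corollary~D. In Section~\ref{section:forms}, we study invariant spaces of septic forms. This relies on one technical result (Proposition~\ref{proposition:technical}), whose proof is deferred to Appendix~\ref{section:monomials}. Section~\ref{section:septic} deals with divisors on the invariant septic. In Section~\ref{section:P6}, we prove Theorem~A. No computer calculations are used.

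\medskip
\noindent
\textbf{Notation.}
For a prime divisor $E$ over $\PP^n$, we write $v_E$ for its valuation and $\alpha(E)$ for its log discrepancy. For a mobile linear system $\MM\subset|\OO_{\PP^n}(d)|$, we set $\DD=\frac{n+1}{d}\MM$. The group $\NN_p$ acts on forms of degree $p$ through its preimage in $\SL_p(\CC)$.

\section{Preliminaries}
\label{section:preliminaries}

We use the Noether--Fano inequality in the following form.

\begin{theorem}[{\cite[Corollary~3.3.3]{CS16}}]
\label{theorem:NF}
If $\PP^n$ is not $G$-birationally superrigid, then there are a $G$-invariant mobile linear system $\MM$ and an exceptional divisor $E$ over $\PP^n$ with $v_E(\DD)>\alpha(E)-1$.
\end{theorem}

\begin{lemma}
\label{lemma:Euler}
Let $Y$ be a projective scheme of dimension at most $p-2$, with an action of $\HH_p$ and an equivariant morphism to $\PP^{p-1}$. Then $p$ divides $\chi(\OO_Y(j))$ for every $j\in\ZZ$.
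\end{lemma}

\begin{proof}
The commutator of lifts of $\sigma$ and $\tau$ acts on $H^i(\OO_Y(j))$ by the scalar $\zeta^{\pm j}$. Taking determinants, we see that $p$ divides $h^i(\OO_Y(j))$ whenever $p\nmid j$. The $(p-1)$-th finite difference of the polynomial $\chi(\OO_Y(j))$ is zero. So its value at $kp$ is an integral combination of its values at $kp+1,\ldots,kp+p-1$.
\end{proof}

\begin{proposition}
\label{proposition:non-vanishing}
Let $G\subset\PGL_p(\CC)$ be a finite group containing $\HH_p$, and let $\MM$ and $E$ be as in Theorem~\ref{theorem:NF}. Then there is a $G$-invariant space $L$ of forms of degree $p$ such that
\begin{itemize}
\item[(i)] $\dim L\equiv 1\bmod p$;
\item[(ii)] $v_E(f)\geqslant\alpha(E)-1$ for every $f\in L$;
\item[(iii)] every $f\in L$ vanishes on the non-klt locus of $(\PP^{p-1},\frac54\DD)$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a rational number $\frac54<\lambda<2$ with $\lambda v_E(\DD)>2\alpha(E)-2$. Let $\mathcal{J}$ be the multiplier ideal of $\lambda\DD$, and set $L=H^0(\mathcal{J}(p))$. Then (iii) is clear. For $f\in L$ we have $v_E(f)>\lambda v_E(\DD)-\alpha(E)>\alpha(E)-2$, which gives~(ii). By Nadel vanishing \cite[Theorem~9.4.8]{Lazarsfeld}, the sheaf $\mathcal{J}(p)$ has no higher cohomology. Applying Lemma~\ref{lemma:Euler} to the subscheme defined by $\mathcal{J}$, we get $\dim L\equiv\binom{2p-1}{p}\equiv 1\bmod p$.
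\end{proof}

The next lemma will handle divisors of large log discrepancy.

\begin{lemma}
\label{lemma:center}
Let $G\subset\PGL_7(\CC)$ be finite, and let $\MM$ be a $G$-invariant mobile linear system such that $(\PP^6,\frac54\DD)$ is not log canonical. Then the non-klt locus of this pair contains a $G$-irreducible subvariety $W$ of dimension $n\leqslant 4$ such that
\begin{itemize}
\item[(i)] $H^i(\II_W(j))=0$ for $i\geqslant 1$ and $j\geqslant 2$;
\item[(ii)] $h^0(\II_W(7))\geqslant 1038$ if $n\in\{1,2\}$, and $h^0(\II_W(7))\geqslant 358$ if $n=3$;
\item[(iii)] $\deg W\leqslant 19$ if $n=4$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda<\frac54$ be the log canonical threshold of $\DD$, and let $W$ be the $G$-orbit of a minimal log canonical center of $(\PP^6,\lambda\DD)$. It lies in the base locus of $\MM$, so $n\leqslant 4$. By \cite[Lemma~2.4.10]{CS16}, a small perturbation of $\lambda\DD$ is a log canonical boundary of degree less than $\frac{35}{4}$ whose only log canonical centers are the components of $W$. Its multiplier ideal is $\II_W$, so Nadel vanishing gives~(i). By \cite[Proposition~1.5]{Kawamata97} and \cite[Theorem~1]{Kawamata98}, the components of $W$ are disjoint and normal, and $K_W+\Delta_W\sim_{\QQ}\OO_W(2)$ for an effective $\QQ$-divisor $\Delta_W$.

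For $k\leqslant n$, let $W_k$ be a general linear section of $W$ of codimension $k$, and set $b_k=\chi(\OO_{W_k}(k+2))$. By (i) and induction on $k$, the sheaf $\II_{W_k}(j)$ on $\PP^{6-k}$ has no higher cohomology for $j\geqslant k+2$. Hence $b_0\leqslant 28$, $b_1\leqslant 56$ and $b_2\leqslant 70$. We also have $b_n=\deg W$. For $n\geqslant1$, the canonical class of the smooth curve $W_{n-1}$ has degree at most $(n+1)b_n$, so $b_{n-1}\geqslant\frac{n+1}{2}b_n$. Thus $b_2\leqslant 37$ if $n=2$, and $b_3\leqslant 35$ if $n=3$. Newton's interpolation formula reads
$$
\chi\big(\OO_W(7)\big)=\sum_{k=0}^n\binom{5}{k}b_k.
$$
For $n=1,2,3$ this is at most $308$, $678$, $1358$, respectively. Since $h^0(\OO_{\PP^6}(7))=1716$, we get~(ii).

If $n=4$, Corti's inequality \cite[Theorem~3.1]{Corti} gives $\mult_W(M_1\cdot M_2)>4\left(\frac{4d}{35}\right)^2$ for general $M_1,M_2\in\MM$. Therefore $\deg W<\frac{1225}{64}<20$.
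\end{proof}

\section{Heisenberg symmetry of projective spaces}
\label{section:Heisenberg}

In this section we prove Theorem~C and Corollary~D. They are not used in the proof of Theorem~A.

\begin{lemma}
\label{lemma:rank}
Let $t\colon\FF_p\to\CC$ be a non-zero odd function. Then the skew-symmetric matrix $M_t(x)=\big(t(a-b)x_{a+b}\big)_{a,b\in\FF_p}$ has rank $p-1$ for general $x$.
\end{lemma}

\begin{proof}
The functions $t$ for which this fails form a closed subscheme of a projective space over $\ZZ$. So it is enough to prove the lemma over $\Bbbk=\overline{\FF}_p$. There $t$ is an odd polynomial of degree $e\leqslant p-2$.

Let $R=\Bbbk[z]/(z^p)$, and let $D=d/dz$. Call an alternating map $\beta\colon R\otimes R\to R$ \emph{degenerate} if $x\circ\beta$ has rank less than $p-1$ for every linear function $x$ on $R$. This condition is closed, and it is preserved by changes of basis in the source and in the target. Let $\mu\colon R\otimes R\to R$ be the multiplication. A subscript on an operator will indicate the tensor factor on which it acts. In the basis $(1+z)^a$, the matrix $M_t$ represents $\mu\circ t(\partial_1-\partial_2)$, where $\partial=(1+z)D$. Suppose that this map is degenerate. Rescaling $z$ and passing to the limit, we see that $\beta_e=\mu\circ(D_1-D_2)^e$ is degenerate.

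For $\lambda\in\Bbbk$, the unit $h=\sum_{i<p/2}(\lambda z^2/2)^i/i!$ satisfies $Dh=\lambda zh$. Therefore the degenerate map $f\otimes g\mapsto h^{-2}\beta_e(hf\otimes hg)$ equals
$$
\mu\circ\big(D_1-D_2+\lambda(z_1-z_2)\big)^e=\sum_{0\leqslant j<e/2}\frac{e!}{j!(e-2j)!}\lambda^j\beta_{e-2j}.
$$
Here we used $[D_1-D_2,z_1-z_2]=2$ and $\mu\circ(z_1-z_2)=0$. Letting $\lambda$ tend to infinity, we conclude that $\beta_1$ is degenerate. However, $\beta_1(z^a\otimes z^b)=(a-b)z^{a+b-1}$, so the coefficient of $z^{p-1}$ is a form of rank $p-1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\widehat{\HH}_p$ be the Heisenberg group of order $p^3$. Write $\PP^{p-1}=\PP(V)$, where $V$ is a representation of $\widehat{\HH}_p\rtimes\SL_2(\FF_p)$ with central character $\psi$. Let $V'$ be the Galois conjugate of $V$ with central character $\psi^{1/2}$. In suitable bases, the $\widehat{\HH}_p$-equivariant linear maps $V\to\wedge^2V'$ are exactly the maps $x\mapsto M_t(x)$. The group $\SL_2(\FF_p)$ acts on the space of these maps, and a unipotent element has $\frac{p-1}{2}$ distinct eigenvalues there. So this space is $U_p$ or its conjugate.

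Let $t$ be an eigenvector of $\Gamma$. By Lemma~\ref{lemma:rank}, the kernel of $M_t(x)$ defines a $G$-equivariant rational map
$$
\varphi\colon\PP(V)\dashrightarrow\PP(V'^{\vee}).
$$
An equivariant resolution $Y$ of the closure of its image is unirational, so $\chi(\OO_Y)=1$. By Lemma~\ref{lemma:Euler}, the map $\varphi$ is dominant. Its fibers are open subsets of linear spaces, so it is birational. It is not an isomorphism, since the central characters $\psi$ and $\psi^{-1/2}$ are different for $p\geqslant 5$.
\end{proof}

\begin{proof}[Proof of Corollary D]
Let $p\geqslant 7$ and $p\equiv3\bmod 4$. Suppose that $G=\HH_p\rtimes\Gamma$ makes $\PP^{p-1}$ superrigid and that $\Gamma\neq\SL_2(\FF_p)$. The group $G$ is primitive by \cite[Theorem~A]{CMS}, so $\Gamma$ preserves no line in $\FF_p^2$. By Dickson's classification, its image $\overline{\Gamma}\subset\PSL_2(\FF_p)$ has order prime to $p$, and is cyclic, dihedral, $\mathfrak{A}_4$, $\mathfrak{S}_4$ or $\mathfrak{A}_5$.

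The representation $U_p$ has odd dimension and factors through $\PSL_2(\FF_p)$. So Theorem~C rules out cyclic and dihedral groups. Non-trivial elements of $\overline{\Gamma}$ have trace $0$ or $\pm1$ on $U_p$. Hence the remaining groups have invariant vectors once $\frac{p-1}{2}\geqslant 60$, and Theorem~C gives the first assertion. The second follows from Theorem~\ref{theorem:CMS}, since $\PSL_2(\FF_7)$ has two classes of subgroups $\mathfrak{A}_4$, two classes of subgroups $\mathfrak{S}_4$, and no subgroup $\mathfrak{A}_5$.
\end{proof}

\section{Septic forms}
\label{section:forms}

From now on $p=7$ and $G=\NN_7$. Besides $\sigma$ and $\tau$, the group $G$ contains
$$
\nu\colon x_i\mapsto\zeta^{i^2}x_i,\qquad \rho_a\colon x_i\mapsto x_{ai}\quad(a\in\FF_7^*),
$$
and the Fourier transforms $x_i\mapsto\sum_k\omega^{ik}x_k$, where $\omega$ is a primitive seventh root of unity. Set $T=\langle\tau,\nu\rangle\simeq\FF_7^2$, and let $B$ be the group generated by $T$, $\sigma$ and all $\rho_a$.

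We call the coordinate points $e_i$ \emph{vertices}, and the coordinate lines $\ell_{ij}$ \emph{edges}. A point of an edge is \emph{inner} if it is not a vertex. The group $B$ permutes the vertices doubly transitively. The \emph{weight} of a monomial $\prod x_i^{m_i}$ is $(\sum im_i,\sum i^2m_i)\in\FF_7^2$. An \emph{eigenform} is a form whose monomials all have the same weight. Every $T$-invariant space of forms is spanned by eigenforms. We set
$$
y_i=x_{i+1}x_{i+2}x_{i+4},\qquad y'_i=x_{i+3}x_{i+5}x_{i+6},\qquad \Pi=\langle e_0,e_1,e_6\rangle,\qquad\Lambda=\langle e_0,e_1,e_2,e_4\rangle.
$$
Finally, let $F$ be the $B$-invariant hypersurface defined by
\begin{equation}
\label{equation:f7}
f_7=\sum_{i\in\FF_7}x_i(y_i-y'_i)(x_i^3-y_i-y'_i).
\end{equation}

\begin{lemma}
\label{lemma:elementary}
The following assertions hold.
\begin{itemize}
\item[(i)] The group $T$ acts freely outside the edges.
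\item[(ii)] If a $B$-invariant subset is cut out by sextics and contains an inner point of an edge, then it contains all edges.
\item[(iii)] The classes of cubic monomials of equal weight are
$$
\{x_i^3,\,y_i,\,y_i'\},\qquad\{x_{i-a}x_ix_{i+a}\},\qquad\{x_{i+a}^2x_{i-2a},\ x_{i-a}^2x_{i+2a}\}\qquad(a\neq0).
$$
\end{itemize}
\end{lemma}

\begin{proof}
A non-constant polynomial of degree at most $2$ takes each value at most twice, which gives~(i). The $\tau$-orbit of an inner point consists of seven points of the edge, which gives~(ii). For (iii), shift the indices so that their sum is $0$. Then $i=0$, and the second components of the weights are $0$, $2a^2$ and $-a^2$. Here $2$ is a square in $\FF_7$ and $-1$ is not.
\end{proof}

Let $L$ be a $G$-invariant space of septic forms. We say that $L$ \emph{omits} a monomial if it occurs in no member of $L$. In this case $L$ also omits its images under all affine substitutions of the indices. Consider the list
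\begin{equation}
\label{equation:list}
x_0^7,\quad x_0^6x_1,\quad x_0^5x_1^2,\quad x_0^5x_1x_2,\quad x_0^4x_1^2x_4,\quad x_0^5x_1x_6,\quad x_0^4x_1^2x_5.
\end{equation}
The following result is proved in Appendix~\ref{section:monomials}.

\begin{proposition}
\label{proposition:technical}
Let $L$ be a $G$-invariant space of septic forms.
\begin{itemize}
\item[(i)] If $L$ omits the first three monomials in \eqref{equation:list}, then $\dim L\leqslant 996$.
\item[(ii)] If $L$ omits the first five, then $\dim L\leqslant 324$.
\item[(iii)] Suppose that $\dim L\equiv1\bmod 7$. Then $f_7\in L$ in each of the following cases:
\begin{itemize}
\item[(a)] $L$ omits all seven monomials in \eqref{equation:list};
\item[(b)] all members of $L$ restrict to $\Pi$ as multiples of one form $c_0x_0^7+c_1x_1^7+c_6x_6^7$.
\end{itemize}
\end{itemize}
\end{proposition}

These hypotheses will come from tangent cones.

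\begin{lemma}
\label{lemma:cone}
Let $Z$ be a $G$-invariant subvariety of pure dimension $n\geqslant1$ that contains the vertices and lies in the base locus of $L$. Then $L$ omits the first three monomials in \eqref{equation:list}. If $n\geqslant 3$, it omits the first five. If $n\geqslant 4$, or if all members of $L$ are singular along $Z$, it omits all seven.
\end{lemma}

\begin{proof}
Let $C\subset\CC^6$ be the tangent cone of $Z$ at $e_0$. It has dimension $n$ and is invariant under all $\rho_a$. In particular, it lies in no coordinate hyperplane.

Suppose that an eigenform $f\in L$ involves a monomial from \eqref{equation:list}, and that $L$ omits the preceding ones. By Lemma~\ref{lemma:elementary}(iii), the initial form of $f$ at $e_0$ is, respectively and up to a scalar,
$$
1,\quad x_1,\quad x_1^2,\quad x_1x_2,\quad x_1^2x_4,\quad x_1x_6,\quad x_1^2x_5+cx_6^2x_2.
$$
This form and its $\rho_a$-translates vanish on $C$. That is impossible in the first three cases. In the next two, at each point of $C$ at most one of $x_1,x_2,x_4$ and at most one of $x_3,x_5,x_6$ is non-zero, so $n\leqslant 2$. In the last two, the translates by $\rho_1,\rho_2,\rho_4$ form a regular sequence, because their terms of highest degree in $x_1,x_2,x_4$ are pairwise coprime monomials. So $n\leqslant 3$.

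Finally, if $f$ is singular along $Z$, then the partial derivatives of its initial form vanish on $C$. In each of the last four cases, one of these derivatives is a power of a variable, which is impossible.
\end{proof}

\begin{lemma}
\label{lemma:in-F}
Let $Z$ be a $G$-invariant subvariety of pure codimension $2$ with $\deg Z<49$. Suppose that $Z$ lies in the base locus of $L$, and that $\dim L\equiv1\bmod7$. Then $Z\subset F$.
\end{lemma}

\begin{proof}
If $Z$ contains a vertex, apply Lemma~\ref{lemma:cone} and Proposition~\ref{proposition:technical}(iii)(a). So assume that it does not.

Suppose that $Z\cap\Pi$ contains a curve. The union of all such curves is $T$-invariant and avoids the vertices. Thus its equation is a polynomial in $x_0^7,x_1^7,x_6^7$. This equation divides the restriction of every member of $L$, so Proposition~\ref{proposition:technical}(iii)(b) applies.

It remains to show that $Z\cap\Pi$ is not finite. Suppose that it is. Since $\deg Z<49$, Lemma~\ref{lemma:elementary}(i) shows that $Z$ meets an edge. Hence $Z\cap\ell_{16}$ consists of at least seven points. Let $z$ be one of them, and set $\Pi'=\langle e_1,e_3,e_6\rangle$. Some element of $B$ maps the pair $(\Pi',\ell_{16})$ to $(\Pi,\ell_{06})$. Inside $\langle e_0,e_1,e_3,e_6\rangle$, the surface $\Pi\cup\Pi'$ is a limit of the $\nu$-invariant quadrics $x_0x_3=\varepsilon x_1^2$. For $\varepsilon\neq0$, they have no $\nu$-fixed points near $z$. By conservation of number, the positive integer $(Z\cdot\Pi)_z+(Z\cdot\Pi')_z$ is divisible by $7$. Therefore
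$$
\deg Z=Z\cdot\Pi\geqslant\sum_{z\in Z\cap\ell_{16}}\big((Z\cdot\Pi)_z+(Z\cdot\Pi')_z\big)\geqslant 49,
$$
which is a contradiction.
\end{proof}

\section{The invariant septic hypersurface}
\label{section:septic}

The goal of this section is Proposition~\ref{proposition:divisors}. We begin with the singularities of $F$. Its tangent cone at $e_0$ is the toric variety
$$
F_0=\{x_1x_2x_4=x_3x_5x_6\}\subset\CC^6,
$$
whose singular locus has dimension $2$. We also have
\begin{equation}
\label{equation:Lambda}
f_7|_\Lambda=x_0x_1x_2x_4(x_0^3-x_1x_2x_4).
\end{equation}
The surface \eqref{equation:Lambda} is smooth outside the edges, so $\Sing(F)\cap\Lambda$ lies on the edges.

\begin{lemma}
\label{lemma:singularities}
One has $\dim\Sing(F)\leqslant2$, so $F$ is irreducible and normal. Near an inner point of an edge, $F$ is analytically given by $\xi\xi'+g=0$. Here $g$ is a reduced function of the other four coordinates, and each of its irreducible factors vanishes on the edge.
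\end{lemma}

\begin{proof}
We may take the edge to be $\ell_{16}$, with $x_1=1$ and $x_6=t\neq0$. By \eqref{equation:f7}, the form $f_7$ has order $2$ along it, with quadratic part $x_0(t^4x_3-tx_4)$. The splitting lemma gives $f_7=\xi\xi'+g(t,x_2,x_3,x_5)$ with $g\in(x_2,x_3,x_5)^3$. The cubic part of $g$ is obtained from that of $f_7$ by setting $x_0=0$ and $x_4=t^3x_3$. Its coefficient at $x_2^2x_3$ is $t^2$. So $g$ has multiplicity exactly $3$ at every inner point. Since multiplicity is upper semicontinuous, each local factor of $g$ has constant multiplicity along the edge, and hence vanishes on it.

Let $S$ be a component of $\Sing(F)$ of dimension at least $3$. It contains no vertex, because $\dim\Sing(F_0)=2$. It meets $\Lambda$, so it contains an inner point of an edge. There it contains $\{\xi=\xi'=h=0\}$ for a multiple factor $h$ of $g$. Hence $S$ contains the edge and its vertices, which is a contradiction. In particular, $g$ is reduced.
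\end{proof}

The toric divisors of $F_0$ are $D_{ab}=\{x_a=x_b=0\}$, where $a\in\{1,2,4\}$ and $b\in\{3,5,6\}$. Thus $\mathrm{Cl}(F_0)$ is the group of integer matrices $(c_{ab})$ modulo the matrices $(u_a+w_b)$, and it is torsion free. The elements $\rho_a$ have two orbits on these nine divisors, and the sum of all nine is principal. One of the orbits gives the divisor
$$
\Delta=D_{16}+D_{25}+D_{43}.
$$
The homomorphism $c_{16}+c_{23}-c_{13}-c_{26}$ takes the value $1$ on $\Delta$. So $\Delta$ generates the group of invariant classes.

Passing to tangent cones sends a Weil divisor $Z$ on $F$ to a Weil divisor $Z_0$ on $F_0$, and sends divisors that are Cartier at $e_0$ to principal ones. For a $B$-invariant divisor $Z$, define $m(Z)\in\ZZ$ by $Z_0\sim m(Z)\Delta$. We identify the tangent cones at the other vertices with $F_0$ by means of $\sigma$.

\begin{lemma}
\label{lemma:inequality}
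Let $R$ be an effective $\QQ$-divisor on $F$ whose tangent cone at every vertex is $\QQ$-linearly equivalent to $m\Delta$. Then $\deg R\geqslant\frac75\max(3m,-6m)$.
\end{lemma}

\begin{proof}
The torus degenerates a tangent cone of $R$ to an effective divisor $\sum c_{ab}D_{ab}$ of the same class and degree. We have $c_{ab}=m\delta_{a,-b}+u_a+w_b$ for some rational $u_a$ and $w_b$. Set $j=\sum u_a+\sum w_b$. Summing over $b=-a$ gives $3m+j\geqslant0$, and summing over $b=-2a$ gives $j\geqslant 0$. So the multiplicity of $R$ at the vertex is
$$
\sum c_{ab}=3m+3j\geqslant\max(3m,-6m).
$$
Now degenerate $R$ in $\PP^6$ to a combination of coordinate subspaces of codimension $2$. This does not decrease the multiplicities at the vertices, and each such subspace contains five vertices. Hence $\sum_i\mult_{e_i}R\leqslant5\deg R$.
\end{proof}

\begin{lemma}
\label{lemma:Cartier}
Let $Z$ be a $B$-invariant Weil divisor on $F$ with $m(Z)=0$. Then $49$ divides $\deg Z$.
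\end{lemma}

\begin{proof}
First, we show that $Z$ is Cartier at $e_0$, by a standard argument of Grothendieck--Lefschetz type. Let $\mathcal{F}$ be the total space of the deformation of $F$ to $F_0=\{t=0\}$, localized at the origin of $F_0$. Let $\mathcal{Q}$ be the reflexive sheaf on $\mathcal{F}$ induced by $Z$, and set $\Sigma=\Sing(F_0)$. Since $Z_0\sim0$, on $\mathcal{F}\setminus\Sigma$ there is an exact sequence
$$
0\longrightarrow\mathcal{Q}\stackrel{t}{\longrightarrow}\mathcal{Q}\longrightarrow\OO_{F_0}\longrightarrow0.
$$
We have $H^1(F_0\setminus\Sigma,\OO)=0$, because $F_0$ is Cohen--Macaulay and $\Sigma$ has codimension $3$ in it. The module $H^1(\mathcal{F}\setminus\Sigma,\mathcal{Q})$ is finitely generated by \cite[Expos\'e~VIII]{SGA2}, because $\mathcal{Q}$ satisfies $S_2$ and $\Sigma$ has codimension $4$ in $\mathcal{F}$. So it vanishes by Nakayama's lemma, and the section $1$ lifts to a section of $\mathcal{Q}$. The divisor of this lift meets $F_0$ only inside $\Sigma$, hence is empty. Thus $\mathcal{Q}$ is free, and $Z$ is Cartier at $e_0$.

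It follows that $Z$ is Cartier at the vertices and at general points of the edges. Let $z$ be any inner point. In the notation of Lemma~\ref{lemma:singularities}, let $g_1,\ldots,g_k$ be the irreducible factors of $g$ at $z$. The local analytic class group is generated by the divisors $D_i=\{\xi=g_i=0\}$, with the single relation $\sum D_i\sim0$. Indeed, for a suitable small neighborhood $U\subset F$ of $z$, the set $U\setminus\{\xi=0\}$ is homotopy equivalent to a circle. So $H^2(U_{\mathrm{reg}},\ZZ)$ has this presentation. The class group embeds in it, since $H^1(U_{\mathrm{reg}},\OO)=0$ by depth. Write $Z\sim\sum n_iD_i$. Every $g_i$ vanishes at the nearby points of the edge, where $Z$ is Cartier. The same description of the class group at such a point shows that all $n_i$ are equal. So $Z$ is Cartier at $z$.

Thus $\OO_F(Z)$ is a $B$-linearized line bundle near the edges and near $F\cap\Lambda$. It has the same degree $h$ on all edges. The group $T$ lies in the commutator subgroup of the stabilizer in $B$ of each vertex, so it acts trivially on the fibers at the vertices. Since $\tau$ rotates an edge with order $7$, we conclude that $7$ divides $h$. By \eqref{equation:Lambda}, a hyperplane section of $F\cap\Lambda$ is rationally equivalent on $F\cap\Lambda$ to a sum of seven edges: one in each of the four planes, and the three cut on the cubic surface by $x_0=0$. Therefore $\deg Z=7h$.
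\end{proof}

To use this lemma for other values of $m$, we need one explicit non-Cartier divisor.

\begin{lemma}
\label{lemma:N}
There is a $B$-invariant Weil divisor $N$ on $F$ with $\deg N=42$ and $m(N)=1$.
\end{lemma}

\begin{proof}
We construct a matrix factorization of $f_7$. Set
\begin{align*}
P_0&=x_0^3-y_0-y_0',& Q_0&=x_0(y_0-y_0'),\\
P_1&=x_0x_1x_6,& Q_1&=x_3x_6^3-x_1^3x_4+x_0x_4^2x_6-x_0x_1x_3^2,\\
P_{-1}&=x_1^2x_5+x_2x_6^2,& Q_{-1}&=x_1^2x_2x_3-x_4x_5x_6^2.
\end{align*}
For $a\in\{2,4\}$, set $P_{\pm a}=\rho_a(P_{\pm1})$ and $Q_{\pm a}=\rho_a(Q_{\pm1})$. Expanding, we find
$$
\sum_{l\in\FF_7}P_lQ_l=f_7,\qquad\sum_{l\in\FF_7}\sigma(P_l)Q_l=0.
$$
The $36$ terms of the second sum cancel in pairs. The element $\rho_2$ permutes the pairs $(P_l,Q_l)$, while $\rho_{-1}$ fixes $P_l$ and changes the sign of $Q_l$. So the second identity holds for every non-trivial power of $\sigma$. Hence the matrices $P=(\sigma^i(P_l))_{i,l}$ and $Q=(\sigma^i(Q_l))_{i,l}$ satisfy $PQ^{\mathsf T}=f_7\cdot\mathrm{Id}$.

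Let $\mathcal{E}$ be the image of $P\colon\OO_F^{7}\to\OO_F(3)^{7}$. It is isomorphic to the cokernel of $Q^{\mathsf T}\colon\OO_{\PP^6}(-4)^7\to\OO_{\PP^6}^7$. Comparing degrees, we see that $\det Q$ is a non-zero constant times $f_7^4$, so $\mathcal{E}$ has rank $4$. On a general plane section of $F$, which is a smooth curve of genus $15$, the Euler characteristic of $\mathcal{E}$ is $7-21=-14$. So $\det\mathcal{E}$ has degree $-14+4\cdot14=42$.

Consider the four columns of $P$ with $l\in\{0,-1,-2,-4\}$. At $e_0$, the entry with $i=l=0$ is a unit. For $a\in\{1,2,4\}$, the entry with $i=\pm a$ and $l=-a$ has initial form $x_{\pm3a}$. All other entries of these columns have order at least $2$. Hence the eight monomials $x_{\pm1}x_{\pm2}x_{\pm4}$ are, up to sign, initial forms of $4\times4$ minors. In particular, the four columns give a non-zero section of $\det\mathcal{E}$.

Let $N$ be the divisor of this section. It has degree $42$. It is $B$-invariant, since $B$ acts on our $7\times4$ matrix by permuting and rescaling rows and columns. The divisor of each minor contains $N$, so $0\leqslant N_0\leqslant\Delta$. By symmetry, $N_0$ is $0$ or $\Delta$. The first possibility contradicts Lemma~\ref{lemma:Cartier}.
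\end{proof}

\begin{proposition}
\label{proposition:divisors}
Let $Z\subset F$ be a non-empty $B$-invariant subvariety of pure dimension $4$ with $\deg Z<49$. Then $\deg Z\geqslant21$. Moreover, no mobile linear system $\MM$ on $\PP^6$ satisfies $\mult\,\DD\geqslant1$ along all components of $Z$.
\end{proposition}

\begin{proof}
Set $m=m(Z)$. Applying Lemma~\ref{lemma:Cartier} to $Z-mN$, we get $\deg Z=7\delta$, where $1\leqslant\delta\leqslant6$ and $m\equiv-\delta\bmod7$. If $m\leqslant-\delta$, then Lemma~\ref{lemma:inequality} gives $7\delta\geqslant\frac{42}{5}\delta$, which is absurd. So $m\geqslant7-\delta$. Now the same lemma gives $7\delta\geqslant\frac{21}{5}(7-\delta)$, so that $\delta\geqslant3$.

Suppose that $\MM$ exists, and let $M\in\MM$ be general. Then $R=\frac7dM|_F-Z$ is effective of degree $7(7-\delta)$, and its tangent cones have class $-m\Delta$. Lemma~\ref{lemma:inequality} gives $7(7-\delta)\geqslant\frac{42}{5}(7-\delta)$, which is absurd.
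\end{proof}

\section{Six-dimensional projective space}
\label{section:P6}

In this section we prove Theorem~A. Suppose that it is false. Take $\MM$ and $E$ from Theorem~\ref{theorem:NF}, and $L$ from Proposition~\ref{proposition:non-vanishing}. Let $Z$ be the $G$-orbit of the center of $E$, and let $c$ be its codimension. Then $2\leqslant c\leqslant\alpha(E)$, and $Z$ lies in the base locus of $L$.

\begin{lemma}
\label{lemma:c2}
One has $c\neq2$.
\end{lemma}

\begin{proof}
Since $(\PP^6,\DD)$ is not canonical along $Z$, we have $\mult_Z\DD>1$. If $c=2$, intersecting two general members of $\MM$ gives $\deg Z<49$. Then $Z\subset F$ by Lemma~\ref{lemma:in-F}, which contradicts Proposition~\ref{proposition:divisors}.
\end{proof}

Let $S$ be the common singular locus of the members of $L$. It is $G$-invariant and is cut out by sextics. We claim that $Z\subset S$. Otherwise some $f\in L$ is part of a regular system of parameters $f,h_2,\ldots,h_c$ at the generic point of the center of $E$. Then $\alpha(E)\geqslant v_E(fh_2\cdots h_c)\geqslant v_E(f)+2$, contrary to the choice of $L$.

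\begin{lemma}
\label{lemma:f7-in-L}
If $S$ contains an inner point of an edge, then $f_7\in L$. The same holds if $Z$ has positive dimension and contains a vertex.
\end{lemma}

\begin{proof}
In the first case $S$ contains $\ell_{01}$ by Lemma~\ref{lemma:elementary}(ii). Each monomial in \eqref{equation:list} has order at most $1$ along $\ell_{01}$, so $L$ omits all of them. In the second case this follows from Lemma~\ref{lemma:cone}. Now apply Proposition~\ref{proposition:technical}(iii)(a).
\end{proof}

\begin{lemma}
\label{lemma:c3}
One has $c\neq3$.
\end{lemma}

\begin{proof}
Suppose that $c=3$. Then there is a point $z\in Z\cap\langle\ell_{16},\ell_{34}\rangle$. If $z$ lies on an edge, then $f_7\in L$ by Lemma~\ref{lemma:f7-in-L}. Otherwise, consider the line through $z$ that meets $\ell_{16}$ and $\ell_{34}$. The element $\nu$ fixes both edges pointwise, so this line contains the seven points of the $\nu$-orbit of $z$. Hence it lies in $S$. It is not an edge, so it meets one of the two edges in an inner point, and again $f_7\in L$. Thus $F$ is singular along the threefold $Z$, which contradicts Lemma~\ref{lemma:singularities}.
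\end{proof}

\begin{lemma}
\label{lemma:c4}
One has $\alpha(E)\geqslant5$.
\end{lemma}

\begin{proof}
Otherwise $c=\alpha(E)=4$, and $v_E$ is the multiplicity along a component of the surface $Z$. So all members of $L$ have multiplicity at least $3$ along $Z$. Choose $z\in Z$ with $z_2=z_5=0$, and set
$$
\gamma(t)=(z_0,\ tz_1,\ 0,\ t^2z_3,\ t^2z_4,\ 0,\ tz_6).
$$
For $t^7=1$, the vector $\gamma(t)$ gives a point of the $\nu$-orbit of $z$. Let $g$ be a partial derivative of a member of $L$. Then $g(\gamma(t))$ has degree at most $12$ and has seven double roots, so it is zero. Hence the leading coefficient of $\gamma$ gives a point of $S$ on an edge. By Lemma~\ref{lemma:elementary}(ii), the set $S$ contains the vertices, so $L$ omits $x_0^7$. There are three cases.

Suppose that $z$ lies on an edge. Then $f_7\in L$ by Lemma~\ref{lemma:f7-in-L}. But $F$ has multiplicity $2$ at inner points of edges, and the origin is the only triple point of $F_0$. So no surface of triple points of $F$ meets an edge, which is a contradiction.

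Suppose that $z_3z_4\neq0$. Then the leading coefficient of $\gamma$ is an inner point of $\ell_{34}$, so $f_7\in L$. On the subspace $x_2=x_5=0$ we have
$$
\partial_3^2f_7=-2x_0^2x_1^2x_6,\qquad\partial_0\partial_2f_7=4x_0^3x_1x_4-x_3x_4^4,\qquad\partial_0\partial_5f_7=x_3^4x_4-4x_0^3x_3x_6.
$$
These forms have no common zero with $x_3x_4\neq0$, which is a contradiction.

In the remaining case, $z$ has at least three non-zero coordinates and lies in $\langle e_0,e_1,e_3,e_6\rangle$ or in $\langle e_0,e_1,e_4,e_6\rangle$. Both are $B$-translates of $\Lambda$. So $Z$ contains a point $z'\in\Lambda$ with $z'_1z'_2\neq0$. Two monomials of equal degree in $x_0,x_1,x_2,x_4$ have the same weight exactly when their exponents at $x_1,x_2,x_4$ differ by a multiple of $(1,1,1)$ modulo $7$. It follows that no other quintic monomial in these variables has the weight of $x_1^4x_2$. The second derivatives of eigenforms in $L$ are eigenforms vanishing at $z'$, so they do not involve $x_1^4x_2$. Hence $L$ omits every monomial divisible by some $x_i^4x_j$ with $i\neq j$. In particular, it omits all monomials in \eqref{equation:list}, and $f_7\in L$ by Proposition~\ref{proposition:technical}(iii)(a). This is a contradiction, because $f_7$ involves $x_0^4x_1x_2x_4$.
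\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{lemma:c4}, we have $v_E(\DD)>\alpha(E)-1\geqslant\frac45\alpha(E)$. So the pair $(\PP^6,\frac54\DD)$ is not log canonical. Let $W$ be the subvariety given by Lemma~\ref{lemma:center}, and let $n=\dim W$.

Suppose that $n=4$. Then $\deg W\leqslant19$, and $W$ lies in the base locus of $L$ by Proposition~\ref{proposition:non-vanishing}(iii). This contradicts Lemma~\ref{lemma:in-F} and Proposition~\ref{proposition:divisors}. Thus $n\leqslant3$.

By Lemma~\ref{lemma:center}(i), we have $1\leqslant h^0(\OO_W(2))=\chi(\OO_W(2))\leqslant28$. So $T$, which has order $49$, cannot act freely on $W$. By Lemma~\ref{lemma:elementary}(i), the variety $W$ meets an edge. Since $n\leqslant3$, Lemma~\ref{lemma:center}(i) also shows that $\II_W$ is $6$-regular, so $W$ is cut out by sextics. By Lemma~\ref{lemma:elementary}(ii), it contains the vertices.

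The $G$-orbit of a vertex contains the point $[1:\ldots:1]$ and its $49$ translates under $T$. Since $h^0(\OO_W(2))\leqslant28$, this gives $n\geqslant1$. Now apply Lemma~\ref{lemma:cone} and Proposition~\ref{proposition:technical} to the space $H^0(\II_W(7))$. Its dimension is at most $996$, and is at most $324$ if $n=3$. This contradicts Lemma~\ref{lemma:center}(ii).
\end{proof}

\appendix

\section{Monomials of degree seven}
\label{section:monomials}

Here we prove Proposition~\ref{proposition:technical}. Let $L_0\subset L$ be the subspace of $\HH_7$-invariants. The group $G$ permutes the $48$ non-trivial characters of $\HH_7$ transitively. For a primitive seventh root of unity $\omega$ and $s\in\FF_7$, let $L_{\omega,s}$ be the space of eigenforms $f\in L$ of weight $(0,s)$ with $\sigma(f)=\omega f$. Then
\begin{equation}
\label{equation:dimension}
\dim L=\dim L_0+48\sum_{s\in\FF_7}\dim L_{\omega,s}.
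\end{equation}
The element $\rho_a$ multiplies $s$ by $a^2$ and permutes the roots $\omega$. So it is enough to study $s\in\{0,1,-1\}$, with $\omega$ arbitrary.

There are $246=1+7\cdot35$ septic monomials with a weight of the form $(0,s)$. They are $x_0x_1\cdots x_6$ and $35$ free $\sigma$-orbits. In particular, $\dim L_0\leqslant36$. Table~\ref{table:monomials} lists five orbits for each $s\in\{0,1,-1\}$. Their $\rho_a$-translates give $5+15+15=35$ orbits, so the list is complete.

For a monomial $m=\prod x_i^{m_i}$, set $p_k=\sum_im_i\omega^{ik}$ and $C_k=\sum_im_im_{i+k}$. Define
$$
\mathbf{a}(m)=\big(p_1,\ p_4^2,\ p_3p_5,\ p_3p_6^2-2p_2p_6\big),\qquad\mathbf{b}(m)=(C_1-6,\ C_2-6,\ C_3-6).
$$
The table gives the image of $\mathbf{a}(m)$ under the homomorphism $\ZZ[\omega]\to\FF_{29}$ that sends $\omega,\omega^2,\ldots,\omega^6$ to $7,20,24,23,16,25$. Entries that we do not need are left blank.

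\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|l|c|c|}
\hline
Row & $s$ & $m$ & $\mathbf{a}(m)\bmod29$ & $\mathbf{b}(m)$\\
\hline
1 & $0$ & $x_0^7$ & & \\
2 & $0$ & $x_0^4x_1x_2x_4$ & $(25,16,5,27)$ & \\
3 & $0$ & $x_0^4x_3x_5x_6$ & $(11,5,16,24)$ & \\
4 & $0$ & $x_0x_1^2x_2^2x_4^2$ & $(14,22,22,26)$ & \\
5 & $0$ & $x_0x_3^2x_5^2x_6^2$ & $(15,22,22,4)$ & \\
\hline
6 & $1$ & $x_0^5x_2x_5$ & & \\
7 & $1$ & $x_0^3x_3^2x_4^2$ & $(10,28,8,12)$ & $(-2,-6,6)$\\
8 & $1$ & $x_0^3x_1^2x_2x_3$ & $(3,22,14,11)$ & $(3,-1,-3)$\\
9 & $1$ & $x_0^3x_4x_5x_6^2$ & $(5,23,27,20)$ & $(3,-1,-3)$\\
10 & $1$ & $x_0x_1^2x_3x_4x_6^2$ & $(25,22,9,7)$ & $(-1,2,0)$\\
\hline
11 & $-1$ & $x_0^4x_1^2x_5$ & $(5,28,1,23)$ & $(2,-2,-4)$\\
12 & $-1$ & $x_0^4x_2x_6^2$ & $(16,1,25,9)$ & $(2,-2,-4)$\\
13 & $-1$ & $x_0^3x_1x_3x_4x_6$ & $(24,1,16,18)$ & $(1,-3,2)$\\
14 & $-1$ & $x_0x_2^2x_3x_4x_5^2$ & $(4,22,9,20)$ & $(-1,2,0)$\\
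15 & $-1$ & $x_0x_1^3x_6^3$ & $(10,9,21,14)$ & $(0,3,-6)$\\
\hline
\end{tabular}
\medskip
\caption{Septic monomials of weight $(0,s)$, up to shifts.}
\label{table:monomials}
\end{table}

\begin{lemma}
\label{lemma:ranks}
The vectors $\mathbf{a}(m)$ are linearly independent in each of the following ranges of rows: $2$--$5$, $7$--$10$, $11$--$14$, and $13$--$15$.
\end{lemma}

\begin{proof}
Modulo $29$, the first three determinants are $6$, $25$ and $25$. For rows $13$--$15$, the minor formed by the first, second and fourth entries is $20$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:technical}]
An element of $L_{\omega,s}$ has the form $f=\sum_mc_m\sum_j\omega^{-j}\sigma^j(m)$, where $m$ runs through five rows of the table. Apply the Fourier transform $x_i\mapsto\sum_k\omega^{ik}x_k$, which preserves $L$. In the transform of $m$, the coefficients of
$$
x_0^6x_1,\qquad x_0^5x_4^2,\qquad x_0^5x_3x_5,\qquad x_0^4x_3x_6^2
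$$
are, respectively,
$$
p_1,\qquad\tfrac12(p_4^2-p_1),\qquad p_3p_5-p_1,\qquad\tfrac12(p_3p_6^2-2p_2p_6-p_3p_5+2p_1).
$$
For $\sigma^j(m)$ they are multiplied by $\omega^j$. These four monomials are $\rho_a$-translates of the second, third, fourth and fifth monomials in \eqref{equation:list}. So in case (i) the first two entries of $\sum c_m\mathbf{a}(m)$ vanish, and in case (ii) all four vanish. In both cases row $1$ does not occur. By Lemma~\ref{lemma:ranks} and \eqref{equation:dimension}, we get $\dim L\leqslant36+48(2+6\cdot3)=996$ in case (i), and $\dim L\leqslant36+48\cdot6=324$ in case~(ii).

Let us prove (iii). In case (b), the space $L$ omits every monomial, other than a seventh power, whose indices lie in a three-term arithmetic progression. This includes the second to sixth monomials in \eqref{equation:list}, and rows $6$, $7$ and $15$. Row $1$ does not occur in any $f\in L_{\omega,0}$ either, since otherwise $f$ and $\rho_{-1}(f)$ would have non-proportional restrictions to $\Pi$. In case (a), rows $1$, $6$, $11$ and $12$ do not occur. In both cases $\sum c_m\mathbf{a}(m)=0$, and Lemma~\ref{lemma:ranks} gives $L_{\omega,s}=0$ for all $s$.

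Thus $L=L_0$ is a representation of $\SL_2(\FF_7)$. Write $L=L^+\oplus L^-$, where $\rho_{-1}$ acts on $L^\pm$ by $\pm1$. The matrix of $\rho_{-1}$ has determinant $-1$. So the central involution of $\SL_2(\FF_7)$ acts on $L^+$ by $-1$, and acts trivially on $L^-$.

We claim that $\dim L^+\in\{0,4\}$. Let $f=\sum_mc_m\sum_j\sigma^j(m)$ be an element of $L^+$ of weight $(0,\pm1)$. In the Fourier transform of $m$, the coefficient of the omitted monomial $x_0^5x_ax_{-a}$ is
$$
p_ap_{-a}-7=\sum_{k=1}^3(C_k-6)(\omega^{ak}+\omega^{-ak}-2).
$$
The matrix $(\omega^{ak}+\omega^{-ak}-2)_{1\leqslant a,k\leqslant 3}$ is invertible, because the three numbers $\omega^k+\omega^{-k}-2$ are linearly independent over $\QQ$. Hence $\sum c_m\mathbf{b}(m)=0$. Also, $\rho_{-1}$ swaps rows $8$ and $9$, and rows $11$ and $12$, so the corresponding coefficients are equal.

For $s=1$, it follows that the coefficients of rows $7$--$10$ are $c\cdot(1,1,1,4)$ for some $c$. In case (b) we have $c=0$, since row $7$ is omitted. In case (a) we have $c=0$, since the transform of $f$ has the coefficient $49c$ at $x_0^7$. For $s=-1$, in either case we have three unknowns and a linear system of rank at least $2$. So one non-trivial eigenvalue of $\nu$ is missing on $L^+$, and its inverse occurs at most once. The faithful irreducible representations of $\SL_2(\FF_7)$ have dimensions $4,4,6,6,8$. In the last three, $\nu$ has all non-trivial eigenvalues. In the first two, it has one from each pair of inverse non-trivial eigenvalues. This proves the claim.

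By the table, the $\HH_7$-invariant septics that are odd under $\rho_{-1}$ form a space of dimension $2+3+3=8$, and this space contains $f_7$. Since $\dim L\equiv1\bmod7$, we have $\dim L^-\in\{1,4,8\}$. If $\dim L^-=8$, we are done. Otherwise $L^-$ contains a non-zero $G$-invariant form $f$, because the irreducible representations of $\PSL_2(\FF_7)$ have dimensions $1,3,3,6,7,8$. This form has weight $(0,0)$, so
$$
f=c\sum_ix_i^4(y_i-y_i')+c'\sum_ix_i(y_i^2-y_i'^2).
$$
Its Fourier transform is proportional to $f$, and therefore does not involve $x_0^4x_1^2x_5$. The coefficient of this monomial in the transform of $m-\rho_{-1}(m)$ is $\frac12(p_1^2p_5-p_6^2p_2)$. Write $1+2(\omega+\omega^2+\omega^4)=\sqrt{-7}$. For $m=x_0^4y_0$ and $m=x_0y_0^2$ we have $p_1=p_2=\overline{p_5}=\overline{p_6}$, with the values $\frac12(7+\sqrt{-7})$ and $\sqrt{-7}$, respectively. In both cases the coefficient equals $7\sqrt{-7}$. Hence $c'=-c$, and $f=cf_7$.
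\end{proof}

\end{document}
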